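\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\aPic}{\widehat{\operatorname{Pic}}_{C^0}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\ah}{\hat{h}^0}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}{\overline}
\newcommand{\nm}[1]{\Vert #1 \Vert}

\begin{document}

\title[A short proof of the continuous extension of arithmetic volumes]%
{A short proof of the continuous extension of arithmetic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

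\begin{abstract}
Moriwaki proved that the arithmetic volume extends continuously to real
combinations of continuous hermitian invertible sheaves, and that the extension
is a limit of normalized counts of small sections. We derive his theorem from
one elementary inequality, which comes from division with remainder on the
exponents of power series. The proof is self-contained and applies directly to
singular varieties and continuous metrics. Chen's theorem that the volume is a
limit is obtained along the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a projective arithmetic variety $X$ of dimension $d$. For a continuous
hermitian invertible sheaf $\ol{L}$ on $X$, put
\[
\ah(\ol{L}) = \log \# \{ s \in H^0(X, L) \mid \nm{s} \leq 1 \},
\]
where $\nm{\cdot}$ is the supremum norm. The arithmetic volume of $\ol{L}$,
introduced by Moriwaki \cite{MoCont}, is the upper limit of
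$\ah(n\ol{L})/(n^d/d!)$ as $n \to \infty$.

Let $\aPic(X)$ be the group of isomorphism classes of such sheaves. A function
$f \in C^0(X)$ gives the element
$\ol{\OO}(f) = (\OO_X, e^{-f}\vert\cdot\vert)$. Let
\[
\pi : \aPic(X) \otimes_{\ZZ} \RR \longrightarrow \aPic(X)_{\RR}
\]
be the quotient by the subspace of all sums
$\sum_i \ol{\OO}(f_i) \otimes c_i$ with $\sum_i c_i f_i = 0$. The class
$\pi(\ol{\OO}(f) \otimes 1)$ is again written $\ol{\OO}(f)$. Our aim is a short
proof of the main theorem of \cite{MoExt}:

\begin{IntroTheorem}[Moriwaki; cf. Section~\ref{sec:ext}]
\label{thm:A}
Exactly one positively homogeneous function $\avol : \aPic(X)_{\RR} \to \RR$ of
degree $d$ satisfies the two conditions below.
\begin{enumerate}
\item
If $x_n \to x$ in a finite dimensional subspace of $\aPic(X)_{\RR}$ and
$f_n \to f$ uniformly in $C^0(X)$, then
\[
\lim_{n\to\infty} \avol(x_n + \ol{\OO}(f_n)) = \avol(x + \ol{\OO}(f)).
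\]

\item
If $\ol{A}_1, \ol{A}_2, \ldots$ lie in a finitely generated subgroup $M$ of
$\aPic(X)$, if $\ol{A}_n \otimes 1/n \to \ol{A}$ in $M \otimes \RR$, and if
$f_n/n \to f$ uniformly in $C^0(X)$, then
\[
\lim_{n\to\infty} \frac{\ah(\ol{A}_n + \ol{\OO}(f_n))}{n^d/d!}
= \avol(\pi(\ol{A}) + \ol{\OO}(f)).
\]
\end{enumerate}
\end{IntroTheorem}

The case $\ol{A}_n = n\ol{L}$, $f_n = 0$ of (2) shows that $\avol$ extends the
arithmetic volume. It also gives Chen's theorem \cite{Chen} that the upper limit
above is a limit.

The proof in \cite{MoExt} assumes Chen's theorem. Its core is a bound for the
change of $\ah$ under a perturbation \cite[Theorem~B]{MoExt}, which needs
Gromov's inequality and the Bouche--Tian theorem, and hence also smoothing of
metrics and resolution of singularities. Ikoma's generalization \cite{Ikoma}
goes the same way. A second approach uses Okounkov bodies, and so rests on
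Khovanskii's theorem on semigroups (cf. \cite{LM}). It gave simpler proofs of
Chen's theorem, by Yuan \cite{Yuan} and by Boucksom and Chen \cite{BC}, and it
underlies the continuity theorem of Chen and Moriwaki over adelic curves
\cite[Chapter~6]{CM}.

We use neither approach, and we do not reprove the perturbation bound, which
Theorem~\ref{thm:A} turns out not to need. For $t \in \RR$, set
\[
\rho_t(\ol{L}) = \dim_{\QQ} \operatorname{span}_{\QQ}
\{ s \in H^0(X, L) \mid \nm{s} \leq e^{-t} \},
\qquad
\ell(\ol{L}) = \int_0^{\infty} \rho_t(\ol{L})\, dt.
\]
The number $\ell(\ol{L})$ is the mass of the filtration by minima in \cite{BC},
and it is close to $\ah(\ol{L})$. Our main tool is the following inequality,
which has no error term and no hypothesis on $\ol{L}$.

\begin{IntroTheorem}[cf. Section~\ref{sec:dilation}]
\label{thm:B}
There is $\ol{E} \in \aPic(X)$ such that
\[
\ell\bigl(m(\ol{L} + \ol{E})\bigr) \geq m^d\, \ell(\ol{L})
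\]
for all $\ol{L} \in \aPic(X)$ and all integers $m \geq 1$.
\end{IntroTheorem}

Theorem~\ref{thm:B} plays the role of superadditivity in Fekete's lemma. We use
it to show that \emph{every} sequence as in (2) converges. Independence of the
sequence, homogeneity and continuity are then formal consequences. The only
outside results needed are textbook facts: Serre's theorems on ample sheaves,
Hilbert polynomials, Noether normalization, and power series expansion at a
regular point.

The closest earlier work is \cite{BC}, and several ingredients are borrowed.
Counting dimensions by lowest terms is Okounkov's device (cf. \cite{LM}), and
adding a unit cube to a set of lattice points is familiar from discrete
Brunn--Minkowski inequalities (cf. \cite{GT}). Lemma~\ref{lem:count} is
essentially \cite[Proposition~6]{GS}, and our proof of its upper bound is Henk's
\cite{Henk}. Lemma~\ref{lem:Liouville} is the usual argument with points of
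bounded height (cf. \cite[Section~2]{BC}). Claim~\ref{claim:Kodaira} is a form
of Kodaira's lemma, and the way we use it to absorb a perturbation is in the
spirit of the continuity argument in \cite[Chapter~6]{CM}. What is new, as far
as we know, is Theorem~\ref{thm:B} and the deduction of Theorem~\ref{thm:A}
from it.

Section~\ref{sec:dilation} proves Theorem~\ref{thm:B}, and
Section~\ref{sec:est} supplies the standard estimates with their proofs.
Section~\ref{sec:limit} shows that the limits exist. Section~\ref{sec:ext}
completes the proof of Theorem~\ref{thm:A}.

\subsection*{Conventions and terminology}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}

\subsubsection{}
A projective arithmetic variety is an integral scheme that is projective and
flat over $\ZZ$. We put $k = d-1 = \dim X_{\QQ}$. The space $C^0(X)$ consists of
the real continuous functions on $X(\CC)$ that are invariant under complex
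conjugation. Metrics are continuous and invariant under complex conjugation.

\subsubsection{}
Tensor products of invertible sheaves are written additively. The group
$H^0(X, L)$ is free of rank $h^0(L) = \dim_{\QQ} H^0(X_{\QQ}, L_{\QQ})$. Since
$X_{\CC}$ is reduced, $\nm{\cdot}$ is a norm on $H^0(X, L) \otimes \RR$. Hence
$\rho_t(\ol{L})$ vanishes for large $t$. It is also non-increasing in $t$ and at
most $h^0(L)$. A section $s \in H^0(X,L)$ is \emph{small} if $\nm{s} \leq 1$,
and $\ol{L}$ is \emph{effective} if it has a non-zero small section.

\subsubsection{}
For $\pmb{a}, \pmb{b} \in \RR^r$, the relations $\pmb{a} \leq \pmb{b}$ and
$\pmb{a} < \pmb{b}$ are required to hold in \emph{every} coordinate. We write
$\pmb{1} = (1, \ldots, 1)$. For $\pmb{a} \in \ZZ^r$ and
$\ol{\pmb{L}} = (\ol{L}_1, \ldots, \ol{L}_r)$, we write
$\pmb{a} \cdot \ol{\pmb{L}} = \sum_i a_i \ol{L}_i$.

\subsubsection{}
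A function $v$ on a real vector space is \emph{positively homogeneous of degree
$d$} if $v(\lambda x) = \lambda^d v(x)$ for all $x$ and all $\lambda \geq 0$.

\section{A dilation inequality}
\label{sec:dilation}

We start with a statement about power series.

\begin{Lemma}
\label{lem:series}
Let $\kappa$ be a field containing $\QQ$, let $V$ be a finite dimensional
$\QQ$-subspace of $\kappa[[z_1, \ldots, z_k]]$, and let $m \geq 1$. Let $W$ be
the $\QQ$-span of the products
\[
v_1 \cdots v_m z^{\beta}
\qquad (v_1, \ldots, v_m \in V,\ \beta \in \{0, \ldots, m-1\}^k).
\]
Then $\dim_{\QQ} W \geq m^k \dim_{\QQ} V$.
\end{Lemma}

\begin{proof}
Order the exponents lexicographically. For $\alpha \in \ZZ_{\geq 0}^k$, consider
the series in $V$ with no term below $z^{\alpha}$, and let
$V_{\alpha} \subseteq \kappa$ be the $\QQ$-space of their coefficients at
$z^{\alpha}$. These spaces are the graded pieces of the filtration of $V$ by
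lowest exponent, so $\dim V = \sum_{\alpha} \dim V_{\alpha}$. The same applies
to $W$.

Suppose $V_{\alpha} \neq 0$, and pick $v \in V$ with lowest term $c z^{\alpha}$,
$c \neq 0$. Multiplication by $v^{m-1} z^{\beta}$ shows that
\[
c^{m-1} V_{\alpha} \subseteq W_{m\alpha + \beta}
\qquad (\beta \in \{0, \ldots, m-1\}^k).
\]
By division with remainder, $m\alpha + \beta$ determines $(\alpha, \beta)$.
Summing dimensions over all pairs gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take a regular closed point $P$ of $X_{\QQ}$, with residue field $\kappa$ and a
regular system of parameters $z_1, \ldots, z_k$. Completion embeds the local
ring $\OO_{X_{\QQ},P}$ in $\kappa[[z_1, \ldots, z_k]]$.

The common denominators of the rational functions $z^{\beta}$,
$\beta \in \{0,1\}^k$, form a non-zero coherent ideal of $\OO_X$. So a
sufficiently ample $E$ has a non-zero section $u$ such that all $u z^{\beta}$
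with $\beta \in \{0,1\}^k$ lie in $H^0(X, E)$. Scale a metric on $E$ so that
these $2^k$ sections are small. This defines $\ol{E}$. Every
$\beta \in \{0, \ldots, m-1\}^k$ is a sum of $m$ elements of $\{0,1\}^k$, so
$u^m z^{\beta}$ is a small section of $m\ol{E}$.

Now let $\ol{L}$ and $t$ be given, and let $\omega$ be a local basis of $L$ at
$P$. Apply Lemma~\ref{lem:series} to the $\QQ$-span $V$ of the functions
$s/\omega$, where $s \in H^0(X, L)$ and $\nm{s} \leq e^{-t}$. The space
$W \omega^m u^m$ is spanned by the products $s_1 \cdots s_m u^m z^{\beta}$ with
$\nm{s_i} \leq e^{-t}$. These are global sections of $m(\ol{L} + \ol{E})$ of
norm at most $e^{-mt}$. Hence
\[
\rho_{mt}\bigl(m(\ol{L} + \ol{E})\bigr) \geq m^{k} \rho_t(\ol{L}).
\]
Integration over $t \geq 0$ gives
$m^{-1} \ell(m(\ol{L} + \ol{E})) \geq m^{d-1} \ell(\ol{L})$.
\end{proof}

\section{Elementary estimates of small sections}
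\label{sec:est}

The first lemma allows us to replace $\ah$ by $\ell$.

\begin{Lemma}
\label{lem:count}
Put $h = h^0(L)$. Then
$\vert \ah(\ol{L}) - \ell(\ol{L}) \vert \leq h \log(4h)$, where the right side
is read as $0$ if $h = 0$.
\end{Lemma}

\begin{proof}
Assume $h \geq 1$ and put $\Lambda = H^0(X, L)$. For $i = 1, \ldots, h$, choose
a shortest $v_i \in \Lambda$ outside the $\QQ$-span of $v_1, \ldots, v_{i-1}$,
and put $\lambda_i = \nm{v_i}$. Then $\lambda_1 \leq \cdots \leq \lambda_h$ and
$\rho_t(\ol{L}) = \#\{ i \mid \lambda_i \leq e^{-t} \}$, so
\[
\ell(\ol{L}) = \sum\nolimits_i \log \max\{1, 1/\lambda_i\}.
\]
The sections $\sum_i c_i v_i$ with integers $0 \leq c_i \leq 1/(h\lambda_i)$ are
small. There are at least $\prod_i \max\{1, 1/(h\lambda_i)\}$ of them, so
$\ah(\ol{L}) \geq \ell(\ol{L}) - h \log h$.

For the upper bound, take a basis $e_1, \ldots, e_h$ of $\Lambda$ such that
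$e_1, \ldots, e_j$ and $v_1, \ldots, v_j$ have the same $\QQ$-span for each $j$.
Let $q_i$ be the least of $1, 2, 4, \ldots$ that exceeds $2/\lambda_i$. Then
$q_i \leq 4 \max\{1, 1/\lambda_i\}$, and $q_j$ divides $q_i$ for $i \leq j$.
Suppose that two distinct small sections are congruent modulo
$\bigoplus_i \ZZ q_i e_i$. Write their difference as
$v = \sum_{i \leq j} c_i q_i e_i$ with $c_j \neq 0$. Then $v/q_j$ lies in
$\Lambda$, is outside the span of $v_1, \ldots, v_{j-1}$, and has norm at most
$2/q_j < \lambda_j$. This contradicts the choice of $v_j$. Hence
$\ah(\ol{L}) \leq \sum_i \log q_i \leq \ell(\ol{L}) + h \log 4$.
\end{proof}

\begin{Lemma}
\label{lem:shift}
If $\ol{N}$ has a non-zero global section of norm at most $e^{\tau}$, where
$\tau \geq 0$, then
\[
\ell(\ol{L}) \leq \ell(\ol{L} + \ol{N}) + \tau h^0(L).
\]
In particular, $\ell(\ol{L}) \leq \ell(\ol{L} + \ol{N})$ for effective $\ol{N}$,
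and $\vert \ell(\ol{L} + \ol{\OO}(g)) - \ell(\ol{L}) \vert \leq \nm{g}\, h^0(L)$
for $g \in C^0(X)$.
\end{Lemma}

\begin{proof}
Multiplication by the section gives
$\rho_t(\ol{L}) \leq \rho_{t-\tau}(\ol{L} + \ol{N})$. Integrate this over
$t \geq \tau$, and use $\rho_t(\ol{L}) \leq h^0(L)$ for $0 \leq t \leq \tau$.
For the last assertion, use the section $1$ of $\ol{\OO}(\pm g)$.
\end{proof}

Next we show that a non-zero section cannot be too small.

\begin{Lemma}
\label{lem:Liouville}
Let $\ol{H} \in \aPic(X)$ with $H$ very ample. There is $c > 0$ such that, for
all large $n$, every non-zero $s \in H^0(X, nH)$ satisfies
$\nm{s} \geq e^{-cn}$.
\end{Lemma}

\begin{proof}
Embed $X$ in $\PP^N_{\ZZ}$ by sections $s_0, \ldots, s_N$ of $H$ with
$s_0 \neq 0$. Put $y_i = s_i/s_0$ and
$U = \Spec \QQ[y_1, \ldots, y_N] \subseteq X_{\QQ}$. Noether normalization gives
a finite surjective morphism $w = (w_1, \ldots, w_k) : U \to \mathbb{A}^k_{\QQ}$.
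Choose an integer $D \geq 1$ such that each $D y_i$ is integral over
$\ZZ[w] = \ZZ[w_1, \ldots, w_k]$. The set
\[
T = \{ P \in U(\CC) \mid \vert w_j(P) \vert = 1 \text{ for all } j \}
\]
is compact because $w$ is finite. So there is $c > 0$ with
$\vert s_0 \vert \geq D e^{-c}$ on $T$.

For large $n$, Serre's vanishing theorem shows that every $s \in H^0(X, nH)$ is
a form of degree $n$ in $s_0, \ldots, s_N$ with integer coefficients. Thus
$g = D^n s/s_0^n$ is integral over $\ZZ[w]$. Let $s \neq 0$. The image under $w$
of the zero set of $g$ is not Zariski dense in $\mathbb{A}^k$, while the points
whose coordinates are roots of unity are dense. So there is
$P \in U(\ol{\QQ})$ such that $g(P) \neq 0$ and all $w_j(P)$ are roots of unity.
Then $g(P)$ is a non-zero algebraic integer. After replacing $P$ by a Galois
conjugate, we have $\vert g(P) \vert \geq 1$. Since $P \in T$, it follows that
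$\nm{s} \geq (\vert s_0 \vert(P)/D)^n \geq e^{-cn}$.
\end{proof}

\begin{Lemma}
\label{lem:growth}
Let $\ol{L}_1, \ldots, \ol{L}_r$ $(r \geq 1)$ be effective, with every $L_i$
very ample. Write $h(\pmb{a}) = h^0(\pmb{a} \cdot \pmb{L})$ and
$\ell(\pmb{a}) = \ell(\pmb{a} \cdot \ol{\pmb{L}})$. For each integer $R \geq 1$
there is $C > 0$ such that, for all large $n$ and all $\pmb{a} \in \ZZ^r$ with
$\pmb{a} \leq Rn\pmb{1}$,
\[
h(\pmb{a}) \leq C n^{d-1}, \qquad
h(\pmb{a}) - h(\pmb{a} - \pmb{1}) \leq C n^{d-2}, \qquad
\ell(\pmb{a}) \leq C n\, h(\pmb{a}).
\]
\end{Lemma}

\begin{proof}
Put $\ol{H} = \pmb{1} \cdot \ol{\pmb{L}}$, and let $Y$ be a closed subscheme of
$X_{\QQ}$. Each $L_i$ is globally generated and $\QQ$ is infinite, so $L_i$ has
a section that vanishes at no associated point of $Y$. Multiplication by these
sections gives
\[
\dim H^0(Y, \pmb{a} \cdot \pmb{L}) \leq \dim H^0(Y, RnH) = O(n^{\dim Y}).
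\]
The case $Y = X_{\QQ}$ is the first inequality. For the second, let $Y$ be the
zero scheme in $X_{\QQ}$ of a non-zero section of $H$ (empty if $d = 1$), and
use the exact sequence
\[
0 \to H^0(X_{\QQ}, (\pmb{a} - \pmb{1}) \cdot \pmb{L})
\to H^0(X_{\QQ}, \pmb{a} \cdot \pmb{L})
\to H^0(Y, \pmb{a} \cdot \pmb{L}).
\]
Finally, $Rn\ol{H} - \pmb{a} \cdot \ol{\pmb{L}}$ is effective. By
Lemma~\ref{lem:Liouville}, we therefore have
$\rho_t(\pmb{a} \cdot \ol{\pmb{L}}) \leq \rho_t(Rn\ol{H}) = 0$ for $t > cRn$.
This gives the third inequality.
\end{proof}

\section{Existence of the limit}
\label{sec:limit}

Let $\xi \in \aPic(X) \otimes \RR$. We say that a sequence $\{\ol{B}_n\}$ in
$\aPic(X)$ \emph{approximates} $\xi$ if it can be written as
\[
\ol{B}_n = \ol{A}_n + \ol{\OO}(g_n),
\]
where $\nm{g_n}/n \to 0$, the $\ol{A}_n$ lie in a finitely generated subgroup
$M$, and $\ol{A}_n \otimes 1/n \to \xi$ in the finite dimensional subspace
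$M \otimes \RR$ of $\aPic(X) \otimes \RR$.

\begin{Theorem}
\label{thm:limit}
If $\{\ol{B}_n\}$ approximates some $\xi$, then $\ah(\ol{B}_n)/n^d$ converges to
a finite limit.
\end{Theorem}

\begin{proof}
Decompose $M$ as a direct sum of cyclic groups with generators
$\ol{L}_1, \ldots, \ol{L}_r$. Write $\ol{A}_n = \pmb{a}_n \cdot \ol{\pmb{L}}$,
with bounded coefficients on the torsion generators. Then $\pmb{a}_n/n$
converges to some $\pmb{x} \in \RR^r$.

Every element of $\aPic(X)$ is a difference of two effective elements whose
underlying sheaves are very ample: write
$\ol{L} = (\ol{L} + \ol{H}) - \ol{H}$ with $H$ sufficiently ample, and scale
down the metric of $H$. Apply this to each $\ol{L}_i$ and to the sheaf $\ol{E}$
of Theorem~\ref{thm:B}. This replaces $\pmb{a}_n$ by
$(\pmb{a}_n, -\pmb{a}_n, 0, 0)$. We may therefore assume that $\ol{\pmb{L}}$ is
as in Lemma~\ref{lem:growth} and that $\ol{E} = \pmb{e} \cdot \ol{\pmb{L}}$ for
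some $\pmb{e} \in \ZZ^r$. Choose $R$ with $\pmb{a}_n \leq Rn\pmb{1}$ for all
$n$, and take the notation and the constant $C$ from that lemma.

By Lemmas~\ref{lem:count}, \ref{lem:shift} and \ref{lem:growth}, we have
$\ah(\ol{B}_n) = \ell(\pmb{a}_n) + o(n^d)$. Put
\[
\alpha = \liminf_{n\to\infty} \frac{\ell(\pmb{a}_n)}{n^d},
\qquad
\beta = \limsup_{n\to\infty} \frac{\ell(\pmb{a}_n)}{n^d}.
\]
Then $0 \leq \alpha \leq \beta \leq C^2$. We must show $\beta \leq \alpha$, so
we may assume $\beta > 0$.

\begin{Claim}
\label{claim:Fekete}
If $\pmb{b} \in \ZZ^r$ and an integer $N \geq 1$ satisfy
$\pmb{b} + \pmb{e} < N\pmb{x}$, then $\ell(\pmb{b}) \leq \alpha N^d$.
\end{Claim}

\begin{proof}
Put $m = \lfloor n/N \rfloor$. As $n \to \infty$, the vector
$m(\pmb{b} + \pmb{e})/n$ tends to $(\pmb{b} + \pmb{e})/N < \pmb{x}$. So
$m(\pmb{b} + \pmb{e}) \leq \pmb{a}_n$ for large $n$. Lemma~\ref{lem:shift} and
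Theorem~\ref{thm:B} then give
\[
\ell(\pmb{a}_n) \geq \ell(m(\pmb{b} + \pmb{e})) \geq m^d \ell(\pmb{b}).
\]
Divide by $n^d$ and take the lower limit.
\end{proof}

\begin{Claim}
\label{claim:Kodaira}
There are $\pmb{p} \in \ZZ^r$ and an integer $q \geq 1$ with
$\pmb{p} < q\pmb{x}$ and $h(\pmb{p}) > 0$.
\end{Claim}

\begin{proof}
Put $\delta = \beta/(2C^2)$. For infinitely many $n$ we have
$\ell(\pmb{a}_n) > \beta n^d/2$. If such an $n$ is large, the third inequality
of Lemma~\ref{lem:growth} gives $h(\pmb{a}_n) > C\delta n^{d-1}$. The second
inequality, used $\lfloor \delta n \rfloor$ times, then gives
\[
h(\pmb{a}_n - \lfloor \delta n \rfloor \pmb{1})
\geq h(\pmb{a}_n) - C\delta n^{d-1} > 0.
\]
Moreover, $\pmb{a}_n - \lfloor \delta n \rfloor \pmb{1} < n\pmb{x}$ for all
large $n$. Take $\pmb{p} = \pmb{a}_n - \lfloor \delta n \rfloor \pmb{1}$ and
$q = n$ for one $n$ with both properties.
\end{proof}

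Fix a non-zero section $s \in H^0(X, \pmb{p} \cdot \pmb{L})$ and $\tau \geq 0$
with $\nm{s} \leq e^{\tau}$. Let $\epsilon > 0$ and put
$j = \lfloor \epsilon n \rfloor$. As $n \to \infty$,
\[
\frac{(n + jq)\pmb{x} - (\pmb{a}_n + j\pmb{p} + \pmb{e})}{n}
\longrightarrow \epsilon(q\pmb{x} - \pmb{p}) > \pmb{0}.
\]
So, for large $n$, Claim~\ref{claim:Fekete} applies to
$\pmb{b} = \pmb{a}_n + j\pmb{p}$ and $N = n + jq$. Together with
Lemma~\ref{lem:shift} for the section $s^j$, it yields
\[
\ell(\pmb{a}_n)
\leq \ell(\pmb{a}_n + j\pmb{p}) + j\tau\, h(\pmb{a}_n)
\leq \alpha (n + jq)^d + j\tau C n^{d-1}.
\]
Hence $\beta \leq \alpha(1 + \epsilon q)^d + \epsilon\tau C$. The numbers $q$,
$\tau$ and $C$ do not depend on $\epsilon$. Letting $\epsilon \to 0$, we obtain
$\beta \leq \alpha$.
\end{proof}

\section{The arithmetic volume function over $\RR$}
\label{sec:ext}

Theorem~\ref{thm:A} now follows from Theorem~\ref{thm:limit} with no further
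estimates.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $M \subseteq \aPic(X)$ is finitely generated, its image in $M \otimes \RR$ is
a lattice. So for each $\eta \in M \otimes \RR$ we can choose $[\eta] \in M$
such that $[\eta] \otimes 1 - \eta$ is bounded independently of $\eta$. Every
$\xi \in \aPic(X) \otimes \RR$ lies in some $M \otimes \RR$, and then
$[n\xi] \otimes 1/n \to \xi$. In particular, at most one function satisfies (2).
We construct it in three steps.

\medskip
\textbf{Step 1} (definition and homogeneity):
For a sequence $\{\ol{B}_n\}$ approximating $\xi$, put
\[
v(\xi) = \lim_{n\to\infty} \frac{\ah(\ol{B}_n)}{n^d/d!}.
\]
Given two such sequences, form a third from the odd terms of the first and the
even terms of the second. It also approximates $\xi$, with respect to the sum of
the two subgroups. By Theorem~\ref{thm:limit} the two limits agree, so $v(\xi)$
is well defined.

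For $\lambda > 0$, the sequence $\{\ol{B}_{\lceil \lambda n \rceil}\}$
approximates $\lambda\xi$. Hence $v(\lambda\xi) = \lambda^d v(\xi)$. Taking
$\xi = 0$ and $\lambda = 2$ gives $v(0) = 0$, so the formula also holds for
$\lambda = 0$.

\medskip
\textbf{Step 2} (descent and property (2)):
Let $\eta = \sum_i \ol{\OO}(\phi_i) \otimes c_i$ with $\sum_i c_i \phi_i = 0$,
and let $\{\ol{B}_n\}$ approximate $\xi$. Then the sequence
\[
\ol{B}_n + \sum\nolimits_i \lfloor n c_i \rfloor\, \ol{\OO}(\phi_i)
= \ol{B}_n
+ \ol{\OO}\Bigl(\sum\nolimits_i (\lfloor n c_i \rfloor - n c_i)\phi_i\Bigr)
\]
approximates $\xi + \eta$, as the left side shows. It also approximates $\xi$,
because the functions on the right side are uniformly bounded. Thus
$v(\xi + \eta) = v(\xi)$, and $v = \avol \circ \pi$ for a positively homogeneous
function $\avol$ of degree $d$ on $\aPic(X)_{\RR}$.

In the situation of (2), the sequence
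\[
\ol{A}_n + \ol{\OO}(f_n)
= \bigl(\ol{A}_n + n\ol{\OO}(f)\bigr) + \ol{\OO}(f_n - nf)
\]
approximates $\ol{A} + \ol{\OO}(f) \otimes 1$. This proves (2).

\medskip
\textbf{Step 3} (property (1)):
Let $x_j \to x$ and $f_j \to f$ be as in (1). By lifting a basis of the given
subspace, we find a finitely generated $M$ and a convergent sequence
$\xi_j \to \xi$ in $M \otimes \RR$ with $\pi(\xi_j) = x_j$ and $\pi(\xi) = x$.
By (2), applied for each fixed $j$, there are integers
$0 = n_0 < n_1 < n_2 < \cdots$ such that
\[
\left\vert
\frac{\ah([n_j\xi_j] + \ol{\OO}(n_j f_j))}{n_j^d/d!}
- \avol(x_j + \ol{\OO}(f_j))
\right\vert \leq \frac{1}{j}
\qquad (j \geq 1).
\]
For $n_{j-1} < n \leq n_j$, put $\ol{A}_n = [n\xi_j]$ and $\psi_n = n f_j$. Then
$\ol{A}_n \otimes 1/n \to \xi$, and $\psi_n/n \to f$ uniformly. By (2) again,
\[
\lim_{n\to\infty} \frac{\ah(\ol{A}_n + \ol{\OO}(\psi_n))}{n^d/d!}
= \avol(x + \ol{\OO}(f)).
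\]
Along the subsequence $n = n_j$, this says that $\avol(x_j + \ol{\OO}(f_j))$
tends to $\avol(x + \ol{\OO}(f))$, which is (1).
\end{proof}

\end{document}
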